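\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[A short proof of the spectral reduction theorem]{A short proof of the spectral reduction theorem for hypergraphs with degree stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an $r$-pattern $P$, let $\Col(P)$ be the family of $P$-colorable $r$-graphs. Zheng, Li and Su proved that if $\cF$ is degree-stable with respect to $\Col(P)$, $\alpha>1$ and $n$ is large, then every $n$-vertex $\cF$-free $r$-graph of maximum $\alpha$-spectral radius is $P$-colorable. We give a short self-contained proof, which compares the gain from cloning a heaviest vertex with the loss from deleting a lightest one. The only spectral tool is the eigenequation. The proof applies to any family closed under blow-ups in place of $\Col(P)$, and gives an explicit threshold for $n$ that stays bounded as $\alpha\to\infty$. The asymptotic regularity of spectral extremal $P$-colorable hypergraphs and the edge version of the theorem follow from the same estimates.
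\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} $G$, where $r\ge2$, has a finite vertex set $V(G)$ and a set $E(G)$ of $r$-element subsets of $V(G)$, its edges. We write $e(G)$ for the number of edges, $d(v)$ for the number of edges through a vertex $v$, and $\delta(G)$ for the minimum degree. Removing $v$ and the edges through it leaves the $r$-graph $G-v$. Given a family $\cF$ of $r$-graphs, $G$ is \emph{$\cF$-free} if it has no subgraph isomorphic to a member of $\cF$. The \emph{Tur\'an density} $\pi(\cF)$ is the limit, as $n\to\infty$, of the largest value of $e(G)/\binom nr$ over the $\cF$-free $r$-graphs on $n$ vertices.

Tur\'an \cite{T} found the $K_{l+1}$-free graphs with the most edges, and Nikiforov \cite{N07} showed that the same graphs have the largest spectral radius. For hypergraphs, Keevash, Lenz and Mubayi \cite{KLM} introduced the $\alpha$-spectral radius $\lambda^{(\alpha)}$ (see Section 2), whose general theory was developed by Nikiforov \cite{NA,NB}. Many results on this parameter rest on the following form of stability, which goes back to Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}.

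\begin{defi}[\cite{LMR}]\label{ds}
Let $\pi(\cF)>0$, and let $\cH$ be a family of $\cF$-free $r$-graphs. Then $\cF$ is \emph{degree-stable} with respect to $\cH$ if, for some integer $n_0$ and some $\varepsilon\in(0,1]$, the family $\cH$ contains every $\cF$-free $r$-graph $G$ on $n\ge n_0$ vertices with
\[
\delta(G)\ge\Big(\frac{\pi(\cF)}{(r-1)!}-\varepsilon\Big)n^{r-1}.
\]
\end{defi}

Keevash, Lenz and Mubayi \cite{KLM} deduced spectral extremal results from degree stability together with two regularity assumptions on the extremal functions. Their criterion was applied to many hypergraphs by Hou, Liu and Zhao \cite{HLZ} and extended to generalized Tur\'an problems by Liu \cite{L}. Zheng, Li and Fan \cite{ZLF} replaced the two assumptions by a single growth condition. Zheng, Li and Su \cite{ZLS} then showed that no extra assumption is needed when $\cH$ is defined by a pattern.

An \emph{$r$-pattern} \cite{P} is a pair $P=([l],E)$ in which $E$ is a set of $r$-element multisets on $[l]$. An $r$-graph is \emph{$P$-colorable} if its vertices can be colored from $[l]$ so that the multiset of colors on each edge lies in $E$. These $r$-graphs form the family $\Col(P)$. We write $\lambda^{(\alpha)}(\cH,n)$ for the largest $\alpha$-spectral radius of an $n$-vertex member of a family $\cH$.

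\begin{thm}[{\cite[Theorem 4.2]{ZLS}}]\label{zls}
Suppose that $\alpha>1$, that $P$ is an $r$-pattern, and that $\cF$ is degree-stable with respect to $\Col(P)$. If $n$ is large enough, then each $\cF$-free $r$-graph $G$ on $n$ vertices satisfies
\[
\lambda^{(\alpha)}(G)\le\lambda^{(\alpha)}(\Col(P),n),
\]
and the inequality is strict unless $G$ is $P$-colorable.
\end{thm}

The proof in \cite{ZLS} is an induction on $n$. Its base case comes from a lemma of Nikiforov \cite{NA} that holds for infinitely many $n$. Its inductive step needs a lower bound on the growth of $\lambda^{(\alpha)}(\Col(P),n)$, expressed in terms of the least entry of a principal eigenvector. Controlling that entry takes a second induction, lemmas of Kang, Nikiforov and Yuan \cite{KNY} on symmetric and positive eigenvectors, and the theorem of Cooper, Desai and Sahay \cite{CDS} on principal ratios. Nikiforov's theorem that the spectral and edge densities agree is also used. A similar induction appears in recent work on disjoint color-critical graphs \cite{ZJCZ}.

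This paper proves Theorem \ref{zls} without any of these tools. Two observations make this possible. First, scale the eigenvector so that the $\alpha$-th powers of its entries have mean $1$, clone a heaviest vertex, and give the clone weight $1$. The scaling is preserved, and the required growth bound follows at once, with no information about the other entries. Second, a failure of the theorem at $n$ forces a failure at $n-1$, and a long run of failures contradicts the bound given by the constant vector. Hence no base case is needed.

Several ingredients are taken from earlier work. Deleting a light vertex, and relating light vertices to small degrees by counting the tuples outside a link, are due to Keevash, Lenz and Mubayi \cite[Section 2]{KLM}. Lemma \ref{delete} is a streamlined form of their estimates. Cloning is Zykov's operation \cite{Z}, and it was used for the $\alpha$-spectral radius in \cite{CDS}. The plan of comparing deletion with the addition of a vertex in $\Col(P)$ is that of \cite{ZLS}, and the descent is in the spirit of Simonovits' progressive induction \cite{S}.

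Section 2 fixes the notation. Section 3 proves the two one-vertex estimates and derives from them the asymptotic regularity of spectral extremal hypergraphs (Theorem \ref{regular}). Section 4 proves a more general and explicit form of Theorem \ref{zls} (Theorem \ref{main}), using only Lemmas \ref{clone} and \ref{delete}. Section 5 treats the edge problem.

\section{Preliminaries}

Families of $r$-graphs are assumed to be closed under isomorphism. For a family $\cP$, let $\ex(\cP,n)$ be the largest number of edges of an $n$-vertex member, where a maximum over the empty set is $0$. The family is \emph{hereditary} if it is closed under deleting vertices. In that case, averaging over the vertex-deleted subgraphs shows that $\ex(\cP,n)/\binom nr$ is non-increasing for $n\ge r$ \cite{KNS}. We denote its limit by $\hat\pi(\cP)$. The $\cF$-free $r$-graphs form a hereditary family $Mon(\cF)$, and $\hat\pi(Mon(\cF))=\pi(\cF)$.

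To \emph{clone} a vertex $w$ is to add a new vertex $w'$ and the edges $(e\setminus\{w\})\cup\{w'\}$ for all edges $e\ni w$. A family is \emph{multiplicative} if it is closed under cloning, or equivalently under blow-ups. The family $\Col(P)$ is hereditary, and it is multiplicative because $w'$ can be given the color of $w$.

From now on $\alpha>1$ and $\beta:=1-1/\alpha$. For an $r$-graph $G$ on $n$ vertices, put
\[
P_G(\bx)=r!\sum_{e\in E(G)}x_e,\qquad
\lambda^{(\alpha)}(G)=\max_{\|\bx\|_\alpha=1}P_G(\bx),
\]
where $x_S$ is the product of the entries of $\bx$ over a set or tuple $S$. The number $\lambda^{(\alpha)}(G)$ is the \emph{$\alpha$-spectral radius} of $G$, and a nonnegative maximizer is a \emph{principal eigenvector}. We work with the rescaled quantity
\[
\Lambda(G):=n^{r/\alpha}\lambda^{(\alpha)}(G)=\max\Big\{P_G(\bx):\ \bx\ge0,\ \sum_v x_v^\alpha=n\Big\},
\]
and put $\Lambda(\cP,n):=n^{r/\alpha}\lambda^{(\alpha)}(\cP,n)$. A vector attaining this maximum is an \emph{optimal weighting}. It is $n^{1/\alpha}$ times a principal eigenvector, and its smallest entry is at most $1$ while its largest is at least $1$.

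The power mean inequality gives $\sum_v x_v\le n$ for an optimal weighting, so $\Lambda(G)\le n^r$. The all-ones vector gives $\Lambda(G)\ge r!\,e(G)$. Consequently, if $\cP$ is hereditary and $n\ge r$, then
\begin{equation}\label{trivial}
n^r\ge\Lambda(\cP,n)\ge r!\,\hat\pi(\cP)\binom nr\ge\hat\pi(\cP)(n-r)^r\ge\Big(\hat\pi(\cP)-\frac{r^2}{n}\Big)n^r.
\end{equation}

Let $L(v)$ be the set of ordered $(r-1)$-tuples that form an edge together with $v$. Then $|L(v)|=(r-1)!\,d(v)$, and
\begin{equation}\label{split}
P_G(\bx)=P_{G-v}(\bx)+rx_v\sum_{S\in L(v)}x_S.
\end{equation}
By Lagrange's method, an optimal weighting satisfies the eigenequation
\begin{equation}\label{eigen}
\sum_{S\in L(v)}x_S=\frac{\Lambda(G)}{n}\,x_v^{\alpha-1}\qquad\text{for all }v\in V(G).
\end{equation}
The constant is identified by multiplying by $x_v$ and summing over $v$.

\section{Regularity of spectral extremal hypergraphs}

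\subsection{Adding and deleting one vertex}

We begin with the growth bound.

\begin{lem}\label{clone}
If $\cH$ is multiplicative, then $\Lambda(\cH,n+1)\ge(1+r/n)\Lambda(\cH,n)$ for all $n\ge1$. In particular, for $n\ge2$,
\[
\Lambda(\cH,n)\ge\exp\Big(\frac{r}{n+r}\Big)\Lambda(\cH,n-1).
\]
\end{lem}

\begin{proof}
Let $H\in\cH$ have $n$ vertices and an optimal weighting $\bx$, and choose $w$ with $x_w\ge1$. Clone $w$ to obtain $H'\in\cH$, and give the clone weight $1$. The $\alpha$-th powers of the weights now sum to $n+1$, so \eqref{split} and \eqref{eigen} give
\[
\Lambda(H')\ge\Lambda(H)+r\sum_{S\in L(w)}x_S=\Big(1+\frac rn\,x_w^{\alpha-1}\Big)\Lambda(H)\ge\Big(1+\frac rn\Big)\Lambda(H).
\]
The second statement follows from $1+\frac r{n-1}\ge(1-\frac r{n+r})^{-1}\ge\exp(\frac r{n+r})$.
\end{proof}

The next lemma says that a small degree forces a light vertex, and that a light vertex is cheap to delete.

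\begin{lem}\label{delete}
Let $\bx$ be an optimal weighting of an $r$-graph $G$ on $n>r$ vertices. Let $v$ be a vertex of least weight, and put $s=1-x_v^\alpha$. Then

$(1)$ $(r-1)!\,\delta(G)\ge\Lambda(G)/n-rs\,n^{r-1}$;

$(2)$ $\Lambda(G)\le\exp\big(\frac{r-\beta rs}{n-r}\big)\Lambda(G-v)$.
\end{lem}

\begin{proof}
Write $t=x_v^\alpha=1-s\in[0,1]$. Every vertex $u$ has $x_u\ge t$ and $x_u^{\alpha-1}\ge t$.

$(1)$ The sum of $x_S$ over all $S\in V(G)^{r-1}$ is at most $n^{r-1}$, and each term is at least $t^{r-1}$. Hence \eqref{eigen} gives, for every vertex $u$,
\[
(1-s)\frac{\Lambda(G)}n\le\sum_{S\in L(u)}x_S\le n^{r-1}-\big(n^{r-1}-|L(u)|\big)t^{r-1}\le|L(u)|+(r-1)s\,n^{r-1}.
\]
Since $\Lambda(G)/n\le n^{r-1}$, the assertion follows.

$(2)$ The $\alpha$-th powers of the weights on $G-v$ sum to $n-1+s$. By \eqref{split}, \eqref{eigen} and the homogeneity of $P_{G-v}$,
\[
\Big(1-\frac{rt}n\Big)\Lambda(G)=P_{G-v}(\bx)\le\Big(1+\frac s{n-1}\Big)^{r/\alpha}\Lambda(G-v).
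\]
Now $(1-\frac{rt}n)^{-1}=1+\frac{rt}{n-rt}\le\exp(\frac{rt}{n-r})$ and $1+\frac s{n-1}\le\exp(\frac s{n-r})$. It remains to note that $t+s/\alpha=1-\beta s$.
\end{proof}

\subsection{Spectral extremal hypergraphs of a multiplicative family}

When both lemmas apply to the same family, they force the weights to be nearly equal. This subsection is not needed for Theorem \ref{zls}.

\begin{thm}\label{regular}
Let $\cH$ be hereditary and multiplicative with $\hat\pi(\cH)>0$. Let $G\in\cH$ have $n>r$ vertices and $\lambda^{(\alpha)}(G)=\lambda^{(\alpha)}(\cH,n)$. Then every principal eigenvector $\mathbf z$ of $G$ satisfies
\[
\min_v z_v^\alpha\ge\frac1n\Big(1-\frac{2r}{\beta n}\Big),
\qquad\text{and}\qquad
\delta(G)\ge\Big(\hat\pi(\cH)-\frac{3r^2}{\beta n}\Big)\binom n{r-1}.
\]
\end{thm}

\begin{proof}
Apply Lemma \ref{delete} to $\bx=n^{1/\alpha}\mathbf z$. Since $G-v\in\cH$ and $\Lambda(\cH,n-1)>0$, comparing part $(2)$ with Lemma \ref{clone} gives $\frac1{n+r}\le\frac{1-\beta s}{n-r}$. Thus $s\le2r/(\beta n)$, which is the first bound. Part $(1)$ and \eqref{trivial} then give
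\[
(r-1)!\,\delta(G)\ge\Big(\hat\pi(\cH)-\frac{r^2}n-\frac{2r^2}{\beta n}\Big)n^{r-1},
\]
which implies the second.
\end{proof}

\noindent{\bf Remark.} If $P=([l],E)$ and $E\ne\emptyset$, then $\Col(P)$ contains all blow-ups of an edge, so $\hat\pi(\Col(P))>0$. Theorem \ref{regular} therefore gives the eigenvector and degree bounds of \cite[Theorem 3.10]{ZLS}, with the explicit value $M=3r^2/(\beta\hat\pi(\Col(P)))$ for the constant there. Lemma \ref{clone} takes the place of the auxiliary growth estimate in part (1) of that theorem.

\section{The reduction theorem under degree stability}

Theorem \ref{zls} is the case $\cH=\Col(P)$ of the following result. A union of multiplicative families is multiplicative, so the version for several patterns \cite[Theorem 4.3]{ZLS} is included as well.

\begin{thm}\label{main}
Let $\alpha>1$, and let $\cF$ be degree-stable with respect to a multiplicative family $\cH$, with constants $n_0$ and $\varepsilon$ as in Definition \ref{ds}. Put
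\[
\pi=\pi(\cF),\qquad c=\frac{\beta\varepsilon}2,\qquad N=\max\Big\{n_0,\Big\lceil\frac{2r^2}c\Big\rceil\Big\},\qquad n_1=\Big(\frac{2^r}\pi\Big)^{1/c}N.
\]
Then every $\cF$-free $r$-graph $G$ on $n>n_1$ vertices satisfies $\lambda^{(\alpha)}(G)\le\lambda^{(\alpha)}(\cH,n)$, with equality only if $G\in\cH$.
\end{thm}

\begin{proof}
Let $a_n=\Lambda(Mon(\cF),n)$ and $b_n=\Lambda(\cH,n)$. The members of $\cH$ are $\cF$-free, so $b_n\le a_n$. Call $n$ \emph{bad} if $a_n$ is attained by an $\cF$-free $r$-graph outside $\cH$. In particular, $n$ is bad whenever $b_n<a_n$. We must show that no $n>n_1$ is bad.

\begin{claim}
If $n>N$ is bad, then $a_n\le\exp\big(\frac{r-c}{n-r}\big)a_{n-1}$, and $n-1$ is bad.
\end{claim}

Let $G\notin\cH$ attain $a_n$, and take $v$ and $s$ as in Lemma \ref{delete}. Degree stability and \eqref{trivial} give, respectively,
\begin{equation}\label{two}
(r-1)!\,\delta(G)<(\pi-\varepsilon)n^{r-1}\qquad\text{and}\qquad\Lambda(G)\ge(\pi-\varepsilon/2)n^r.
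\end{equation}
So $rs>\varepsilon/2$ by Lemma \ref{delete}(1), that is, $\beta rs>c$. Since $G-v$ is $\cF$-free, Lemma \ref{delete}(2) gives the stated inequality. Next, $cn>2r^2$ implies
\begin{equation}\label{gap}
\frac{r-c}{n-r}-\frac r{n+r}=\frac{2r^2-c(n+r)}{n^2-r^2}<0.
\end{equation}
Lemma \ref{clone} and $b_n\le a_n$ now yield
\[
b_{n-1}\le\exp\Big(-\frac r{n+r}\Big)a_n\le\exp\Big(\frac{r-c}{n-r}-\frac r{n+r}\Big)a_{n-1}<a_{n-1}.
\]
Hence $n-1$ is bad, and the claim is proved.

Now suppose that $n>N$ is bad, and put $\rho=(n-r)/(N-r)$. The claim applies in turn to $n,n-1,\dots,N+1$, and $\sum_{m=N+1}^n\frac1{m-r}\le\log\rho$. Together with \eqref{trivial}, this gives
\[
\pi(N-r)^r\rho^r\le a_n\le\rho^{r-c}a_N\le\rho^{r-c}N^r.
\]
As $N\ge2r$, we obtain $\rho^c\le2^r/\pi$. Therefore $n\le\rho N\le n_1$.
\end{proof}

The applications in \cite{ZLS} for $\alpha>1$ follow as they do there. Let $l\ge r$, and let $T_l^r(n)$ be the balanced complete $l$-partite $r$-graph on $n$ vertices. Kang, Nikiforov and Yuan \cite{KNY} proved that, for $\alpha>1$, it is the only $l$-partite $r$-graph on $n$ vertices of maximum $\alpha$-spectral radius. The $l$-partite $r$-graphs form the family $\Col(K_l^r)$, so we have the following.

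\begin{cor}[\cite{ZLS}]\label{partite}
Let $\alpha>1$ and $l\ge r$, and let $\cF$ be degree-stable with respect to $\Col(K_l^r)$. For large $n$, the only $n$-vertex $\cF$-free $r$-graph of maximum $\alpha$-spectral radius is $T_l^r(n)$.
\end{cor}

By \cite[Table 1]{HLZ}, the hypothesis holds for the $r$-expansion of any color-critical graph with chromatic number $l+1$.

\medskip
\noindent{\bf Remark.} The threshold $n_1$ is exponential in $1/\beta$, and this cannot be avoided in general. The cycle $C_5$ is degree-stable with respect to the bipartite graphs \cite{ES}, and a bipartite graph on $n$ vertices has $\lambda^{(\alpha)}\le\frac12n^{2\beta}$. On the other hand, $K_4$ with $n-4$ isolated vertices is $C_5$-free and has $\lambda^{(\alpha)}\ge\frac34\cdot4^{2\beta}$. So the conclusion of Theorem \ref{zls} fails for $4\le n<4(3/2)^{1/(2\beta)}$. For $\alpha=1$ it fails for every $n\ge4$. In particular, the case $\alpha=1$ of \cite[Corollaries 4.5 and 4.7, Theorem 4.8]{ZLS} needs an additional hypothesis. This does not affect Theorem \ref{zls}.

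\section{Application to classical Tur\'an problems}

Edge results come from spectral ones by letting $\alpha\to\infty$ with $n$ fixed. This requires a threshold that is uniform in $\alpha$, which Theorem \ref{main} supplies. To keep the inequality strict in the limit, we first make it quantitative.

\begin{thm}\label{stable}
In the setting of Theorem \ref{main}, every $\cF$-free $r$-graph $G\notin\cH$ on $n>n_1+1$ vertices satisfies
\[
\lambda^{(\alpha)}(G)\le\exp\Big(-\frac c{2n}\Big)\lambda^{(\alpha)}(\cH,n).
\]
\end{thm}

\begin{proof}
By Theorem \ref{main}, $a_n=b_n$ and $a_{n-1}=b_{n-1}$. Also $n>2N\ge4r^2/c$. If $\Lambda(G)\ge(\pi-\varepsilon/2)n^r$, then \eqref{two} holds for $G$. As in the claim, Lemmas \ref{delete} and \ref{clone} and the identity in \eqref{gap} give
\[
\Lambda(G)\le\exp\Big(\frac{r-c}{n-r}\Big)b_{n-1}\le\exp\Big(\frac{2r^2-c(n+r)}{n^2-r^2}\Big)b_n\le\exp\Big(-\frac c{2n}\Big)b_n.
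\]
Otherwise, \eqref{trivial} gives $\Lambda(G)<b_n-\varepsilon n^r/4\le(1-\varepsilon/4)b_n$, which suffices because $\varepsilon/4\ge c/2$.
\end{proof}

The following consequence contains \cite[Theorems 5.1 and 5.2]{ZLS}.

\begin{cor}\label{edge}
Let $\cF$ be degree-stable with respect to a multiplicative family $\cH$, with $\varepsilon$ as in Definition \ref{ds}. For large $n$, every $\cF$-free $r$-graph $G\notin\cH$ on $n$ vertices satisfies
\[
e(G)\le\exp\Big(-\frac\varepsilon{8n}\Big)\ex(\cH,n).
\]
In particular, every $n$-vertex $\cF$-free $r$-graph with the maximum number of edges belongs to $\cH$.
\end{cor}

\begin{proof}
For $\alpha\ge2$ we have $c\ge\varepsilon/4$, and $n_1$ is at most its value at $\alpha=2$. Hence, for a fixed large $n$, Theorem \ref{stable} applies to all $\alpha\ge2$. The entries of an optimal weighting are at most $n^{1/\alpha}$, so
\[
r!\,e(G)\le\Lambda(G)\le\exp\Big(-\frac\varepsilon{8n}\Big)\Lambda(\cH,n)\le\exp\Big(-\frac\varepsilon{8n}\Big)n^{r/\alpha}\,r!\,\ex(\cH,n).
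\]
Letting $\alpha\to\infty$ proves the inequality. The last statement follows because $b_n=a_n>0$ implies $\ex(\cH,n)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AES} B. Andr\'asfai, P. Erd\H{o}s and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{CDS} J. Cooper, D. N. Desai and A. Sahay, Principal eigenvectors and principal ratios in hypergraph Tur\'an problems, arXiv:2401.10344.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, On a valence problem in extremal graph theory, \emph{Discrete Math.} 5 (1973), 323--334.

\bibitem{HLZ} J. Hou, X. Liu and H. Zhao, A criterion for Andr\'asfai--Erd\H{o}s--S\'os type theorems and applications, arXiv:2401.17219.

\bibitem{KNY} L. Kang, V. Nikiforov and X. Yuan, The $p$-spectral radius of $k$-partite and $k$-chromatic uniform hypergraphs, \emph{Linear Algebra Appl.} 478 (2015), 81--107.

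\bibitem{KNS} G. Katona, T. Nemetz and M. Simonovits, On a problem of Tur\'an in the theory of graphs, \emph{Mat. Lapok} 15 (1964), 228--238.

\bibitem{KLM} P. Keevash, J. Lenz and D. Mubayi, Spectral extremal problems for hypergraphs, \emph{SIAM J. Discrete Math.} 28 (2014), 1838--1854.

\bibitem{L} X. Liu, Spectral generalized Tur\'an problems, arXiv:2507.21689.

\bibitem{LMR} X. Liu, D. Mubayi and C. Reiher, A unified approach to hypergraph stability, \emph{J. Combin. Theory Ser. B} 158 (2023), 36--62.

\bibitem{N07} V. Nikiforov, Bounds on graph eigenvalues II, \emph{Linear Algebra Appl.} 427 (2007), 183--189.

\bibitem{NA} V. Nikiforov, An analytic theory of extremal hypergraph problems, arXiv:1305.1073.

\bibitem{NB} V. Nikiforov, Analytic methods for uniform hypergraphs, \emph{Linear Algebra Appl.} 457 (2014), 455--535.

\bibitem{P} O. Pikhurko, On possible Tur\'an densities, \emph{Israel J. Math.} 201 (2014), 415--454.

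\bibitem{S} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, New York, 1968, 279--319.

\bibitem{T} P. Tur\'an, On an extremal problem in graph theory, \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\bibitem{ZJCZ} J. Zheng, Y.-L. Jin, M.-Z. Chen and P.-L. Zhang, A degree-stability method for the $p$-spectral Tur\'an-type problem for disjoint color-critical graphs, arXiv:2611.33921.

\bibitem{ZLF} J. Zheng, H. Li and Y.-Z. Fan, Spectral Tur\'an problems for nondegenerate hypergraphs, \emph{Electron. J. Combin.} 33(1) (2026), P1.42.

\bibitem{ZLS} J. Zheng, H. Li and L. Su, Spectral Tur\'an-type problems for the $\alpha$-spectral radius of hypergraphs with degree stability, arXiv:2509.24354.

\bibitem{Z} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24(66) (1949), 163--188.

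\end{thebibliography}

\end{document}
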